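\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\area{{\mathfrak m}}
\newcommand\CT{{\mathcal C}}
\newcommand\LC{\underline{\mathcal C}}
\newcommand\MX{{\mathcal M}}
\newcommand\WZ{{\mathcal Z}}
\newcommand\dbar{\bar\partial}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\abpe}{abpe}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Mean Rational Approximation by Duality]{A Short Proof of the Conway--Yang Decomposition Theorem for Mean Rational Approximation}
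\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thomson described the closure of the polynomials in $L^t(\mu)$ in 1991, and Brennan obtained a similar description of $R^t(K,\mu)$, the closure of the rational functions with poles off $K$, for sets $K$ without small holes. In 2022, Conway and Yang replaced Brennan's hypothesis by a condition on the non-removable boundary. We give a short proof of their theorem in its full generality. The argument works directly with annihilating measures. It needs no approximation scheme, coloring scheme, Plemelj formula, or rectifiability theorem. Its only deep ingredients are Tolsa's semiadditivity and weak type inequalities for analytic capacity, which the earlier proofs also use.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Write $M_0(\C)$ for the complex Borel measures of compact support in the plane, and $M_0^+(K)$ for the positive ones whose support $\spt(\mu)$ lies in a compact set $K$. Let $\Rat(K)$ consist of the rational functions without poles on $K$. Given $\mu\in M_0^+(K)$ and $1\le t<\infty$, the closure of $\Rat(K)$ in $L^t(\mu)$ is $R^t(K,\mu)$, and
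\[
R^{t,\infty}(K,\mu)=R^t(K,\mu)\cap L^\infty(\mu).
\]
Multiplication by $z$ on $R^t(K,\mu)$ is denoted by $S_\mu$. It is called \emph{irreducible} when $0$ and $1$ are the only characteristic functions in the space.

Let $\D(z_0,r)$ be the open disk with center $z_0$ and radius $r$. We call $z_0$ an \emph{analytic bounded point evaluation} if some disk $\D(z_0,r)\subset K$ and some constant $M$ satisfy
\[
|q(\lambda)|\le M\|q\|_{L^t(\mu)},\qquad \lambda\in\D(z_0,r),\ q\in\Rat(K).
\]
These points form the open set $\abpe(R^t(K,\mu))$. Restriction to this set extends continuously from $\Rat(K)$ to the \emph{evaluation map} $\rho$, which assigns an analytic function $\rho(F)$ to each $F\in R^t(K,\mu)$. The same terms apply to $P^t(\mu)$, the closure of the polynomials, with no restriction on the disk. As usual, $H^\infty(U)$ is the algebra of bounded analytic functions on an open set $U$. The model for the results below is Thomson's theorem \cite{thomson}.

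\begin{theorem}[Thomson 1991]
For every compactly supported finite positive measure $\mu$ and $1\le t<\infty$, the set $\spt(\mu)$ splits into Borel sets $\Delta_0,\Delta_1,\dots$ with
\[
P^t(\mu)=L^t(\mu|_{\Delta_0})\oplus\bigoplus_{i\ge1}P^t(\mu|_{\Delta_i}).
\]
Each summand with $i\ge1$ is irreducible, its analytic bounded point evaluations form a simply connected region $U_i$, and evaluation identifies its bounded elements with $H^\infty(U_i)$.
\end{theorem}

Conway and Elias \cite{ce93} took up the rational case. Brennan \cite{b08} proved the analogous decomposition of $R^t(K,\mu)$ under the assumption that $\C\setminus K$ does not have components of arbitrarily small diameter.

Weaker assumptions are phrased in terms of analytic capacity. For compact $B$, the capacity $\gamma(B)$ is the supremum of $|f'(\infty)|=|\lim_{z\to\infty}zf(z)|$ over the functions $f$ analytic off $B$ with $|f|\le1$ and $f(\infty)=0$. For any other set, $\gamma$ is the supremum over its compact subsets. The abbreviation $\gamma$-a.a.\ allows an exceptional set of capacity zero. Put
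\[
\partial_1K=\Big\{\lambda\in K:\ \limsup_{\delta\to0}\frac{\gamma(\D(\lambda,\delta)\setminus K)}{\delta}>0\Big\}.
\]
Conway and Yang \cite{cy} attach to $R^t(K,\mu)$ a set $\mathcal F$, the \emph{non-removable boundary}, on which the Cauchy transforms of the annihilating measures vanish, either as principal values or from one side of a Lipschitz graph. We recall it in Definition \ref{FDef}. Our purpose is to give a simple proof of their main theorem.

\begin{TheoremA}[Conway and Yang 2022]
Fix a compact set $K$, a measure $\mu\in M_0^+(K)$, and $1\le t<\infty$. Suppose that each of the components $U_1,U_2,\dots$ of $\abpe(R^t(K,\mu))$ satisfies $\partial U_i\cap\partial K\subset\mathcal F$, $\gamma$-a.a. Then $\spt(\mu)$ splits into Borel sets $\Delta_0,\Delta_1,\dots$, contained in compact sets $K_0,K_1,\dots$, in such a way that
\[
R^t(K,\mu)=R^t(K_0,\mu|_{\Delta_0})\oplus\bigoplus_{i\ge1}R^t(K_i,\mu|_{\Delta_i})
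\]
and, for every $i\ge1$:

(a) $S_{\mu|_{\Delta_0}}$ has spectrum $K_0$, and $\abpe(R^t(K_0,\mu|_{\Delta_0}))$ is empty;

(b) $S_{\mu|_{\Delta_i}}$ is irreducible on $R^t(K_i,\mu|_{\Delta_i})$;

(c) $K_i=\overline{U_i}$ and $\abpe(R^t(K_i,\mu|_{\Delta_i}))=U_i$;

(d) the evaluation map $\rho_i:R^{t,\infty}(K_i,\mu|_{\Delta_i})\to H^\infty(U_i)$ is a surjective isometric isomorphism and a weak-star homeomorphism.
\end{TheoremA}

The list of components may be finite or empty. The inclusion $\Delta_0\subset K_0$ has to be read modulo a $\mu$-null set. For instance, if $\mu$ is area measure on disjoint closed disks that shrink to a point outside their union, and $K=\spt(\mu)$, then that point lies in $\Delta_0$ while $K_0=\emptyset$.

We also prove the principal application in \cite{cy}, which covers Brennan's case.

\begin{TheoremB}[Conway and Yang 2022]
If $\gamma(\partial K\setminus\partial_1K)=0$, then the conclusions of Theorem A hold for all $\mu\in M_0^+(K)$ and $1\le t<\infty$, and the summand with index $0$ equals $L^t(\mu|_{\Delta_0})$.
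\end{TheoremB}

The proof in \cite{cy} starts from Tolsa's theorems and has three stages. The set $\mathcal F$ is analyzed by means of David's rectifiability theorem \cite{dav98}, the existence of principal values, and a capacitary Plemelj formula. Point evaluations come from an inequality of Aleman, Richter, and Sundberg \cite[Lemma B]{ars}, which rests on Thomson's coloring scheme. Finally, functions in $H^\infty(U_i)$ are approximated by specially constructed building blocks, using Paramonov's version \cite{p95} of the Vitushkin scheme. Yang \cite{y23} later described $R^{t,\infty}(K,\mu)$ for arbitrary $K$ and derived such decompositions from that description. His treatment shortens the proof of the Plemelj formula, but still needs that formula, David's theorem, and the building blocks. For the existence of point evaluations alone, see also Brennan \cite{b06} and the recent work of Putinar \cite{put}, who again relies on \cite[Lemma B]{ars}.

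We keep two of Tolsa's inequalities and replace all three stages. In place of $\mathcal F$ we use the set $\WZ(\nu)$ where the Cauchy transform of a measure $\nu$ is at most ten times its upper linear density. This one inequality covers both kinds of vanishing. Point evaluations then follow from the maximum principle, and the approximation scheme gives way to a direct estimate for a $\dbar$-derivative. We do not reprove the finer results on $\mathcal F$ in \cite{cy}, which are not needed, or the general theorem of \cite{y23}.

Section 2 lists the results that we quote. Section 3 introduces $\WZ(\nu)$ and compares it with $\mathcal F$. The main estimate, Lemma \ref{ProductLemma}, occupies section 4. Section 5 produces point evaluations (Theorem \ref{ABPEThm}), and section 6 completes the proofs of both theorems.

\section{\textbf{Preliminaries}}

The letter $C$ stands for absolute constants, $\area$ for area, and $\mathcal H^1$ for length. For $\nu\in M_0(\C)$ put
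\[
\CT_\epsilon(\nu)(z)=\int_{|w-z|>\epsilon}\frac{d\nu(w)}{w-z},
\]
and let the Cauchy transform $\CT(\nu)(z)$ be the limit as $\epsilon\to0$, wherever it exists. The following functions take values in $[0,\infty]$ and are defined at every point:
\begin{align*}
\CT_*(\nu)(z)&=\sup_{\epsilon>0}|\CT_\epsilon(\nu)(z)|, &
\LC(\nu)(z)&=\liminf_{\epsilon\to0}|\CT_\epsilon(\nu)(z)|,\\
\Theta^*_\nu(z)&=\limsup_{\epsilon\to0}\frac{|\nu|(\D(z,\epsilon))}{\epsilon}, &
\MX(\nu)(z)&=\CT_*(\nu)(z)+10\,\Theta^*_\nu(z).
\end{align*}
Since $\CT_\epsilon(\nu)(z)$ is right continuous in $\epsilon$ and $|\nu|(\D(z,\epsilon))$ is monotone, rational $\epsilon$ suffice, so these are Borel functions. Likewise $\partial_1K$ is a Borel set, because $\gamma(\D(\lambda,\delta)\setminus K)$ is lower semicontinuous in $\lambda$ and monotone in $\delta$.

For a disk $D$ of radius $r$, Fubini's theorem gives
\begin{equation}\label{LOne}
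\int_D\int\frac{d|\nu|(w)}{|w-z|}\,d\area(z)\le2\pi r\|\nu\|.
\end{equation}
Thus the inner integral is finite $\area$-a.a. Wherever it is finite, $\CT(\nu)$ exists and $\Theta^*_\nu=0$. Moreover, $\nu\mapsto\CT(\nu)$ is continuous from the variation norm to $L^1_{\rm loc}(\area)$, and as distributions
\begin{equation}\label{DBar}
\dbar\,\CT(\nu)=-\pi\nu .
\end{equation}

We use the classical facts that a disk of radius $r$ has capacity $r$, a continuum of diameter $d$ has capacity at least $d/4$, sets of length zero have capacity zero, and Borel sets of capacity zero have area zero. See \cite[Chapter VIII]{gamelin} or \cite[Chapter 1]{Tol14}. Equally classical is the following bound. Let $f$ be a Borel function with $|f|\le1$ that is analytic off a compact set $E$, and let $D$ be a disk of radius $r$. Then
\begin{equation}\label{Local}
\Big|\int f\,\dbar\psi\,d\area\Big|\le Cr\|\nabla\psi\|_\infty\,\gamma(E\cap D),\qquad\psi\in C_c^\infty(D).
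\end{equation}
Indeed, the function $\lambda\mapsto\int\frac{f(z)-f(\lambda)}{z-\lambda}\dbar\psi(z)\,d\area(z)$ is bounded by $Cr\|\nabla\psi\|_\infty$, is analytic off $E\cap\spt(\psi)$, and vanishes at $\infty$ with derivative $-\int f\dbar\psi\,d\area$ (see \cite[VIII.7.1]{gamelin}).

The next theorem is the only deep result we quote. Part (1) is in \cite{Tol03} and \cite[Corollary 6.3]{Tol14}. Part (2) is \cite[Proposition 2.1]{Tol02} or \cite[Proposition 4.16]{Tol14}, combined with the comparability of $\gamma$ and $\gamma_+$ from \cite{Tol03}.

\begin{theorem}[Tolsa]\label{Tolsa}
There is an absolute constant $A_T$ for which

(1) $\gamma(\bigcup_nE_n)\le A_T\sum_n\gamma(E_n)$ for every sequence of Borel sets $E_n$;

(2) $\gamma(\{\CT_*(\nu)\ge a\})\le A_T\|\nu\|/a$ for all $\nu\in M_0(\C)$ and $a>0$.
\end{theorem}

By (1), countably many Borel sets of capacity zero can be discarded at once. We shall apply (2) in the form
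\begin{equation}\label{Weak}
\gamma(\{\MX(\nu)\ge a\})\le C\|\nu\|/a .
\end{equation}
To account for the density term, cover a compact subset of $\{\Theta^*_\nu>a\}$ by finitely many disks $\D(z,r)$ with $|\nu|(\D(z,r))>ar$, and select disjoint ones whose triples still cover it. By (1), its capacity is at most $3A_T\|\nu\|/a$. This and Theorem \ref{Tolsa} give \eqref{Weak}.

Finally, identify $\mathbb Z^2$ with the Gaussian integers and fix $\theta\in C_c^\infty(\D(0,1))$ with $\theta\ge0$ and $\sum_{k\in\mathbb Z^2}\theta(z-k)=1$. The \emph{partition of unity at scale $r$} consists of the functions $\theta_k(z)=\theta(z/r-k)$. Each is supported in $D_k=\D(c_k,r)$, where $c_k=rk$, and satisfies $\|\nabla\theta_k\|_\infty\le C/r$. The disks $\D(c_k,2r)$ have bounded overlap.

\section{\textbf{The non-removable boundary and the weak zero set}}

For the rest of the paper $K$, $\mu$, and $t$ are fixed, $\frac1t+\frac1s=1$, and
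\[
R=R^t(K,\mu),\qquad R^\perp=\Big\{g\in L^s(\mu):\int Fg\,d\mu=0\text{ for all }F\in R\Big\}.
\]
The definition of $\mathcal F$ in \cite{cy} involves two choices. The first is a norm dense sequence $\Lambda=\{g_j\}$ in $R^\perp$. We need only that $\spn\Lambda$ be dense in $R^\perp$ for the $L^1(\mu)$ norm, which can be arranged even when $s=\infty$. The second is a sequence of rotated Lipschitz graphs $\Gamma_n$ that cover $\gamma$-almost all of $\{\Theta^*_\mu>0\}$. Our proof works for any sequence of such graphs, whether or not they cover that set.

Let $h$ be the density of the absolutely continuous part of $\mu$ with respect to $\mathcal H^1$ on $\bigcup_n\Gamma_n$, and let $\tau_n$ be the unit tangent of $\Gamma_n$. We take Borel representatives throughout. On $\Gamma_n$ put
\[
v_n^\pm(g)=\CT(g\mu)\pm\pi\sqrt{-1}\;\overline{\tau_n}\,gh .
\]
These are the one-sided limits of $\CT(g\mu)$, but we will not use that fact.

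\begin{definition}[\cite{cy}]\label{FDef}
The non-removable boundary is $\mathcal F=\mathcal F_0\cup\mathcal F_+\cup\mathcal F_-$, where
\begin{align*}
\mathcal F_0&=\{z:\ \Theta^*_\mu(z)=0,\ \CT(g_j\mu)(z)=0\text{ for all }j\},\\
\mathcal F_\pm&=\bigcup_n\{z\in\Gamma_n:\ \Theta^*_\mu(z)>0,\ v_n^\pm(g_j)(z)=0\text{ for all }j\}.
\end{align*}
\end{definition}

\begin{definition}
The \emph{weak zero set} of $\nu\in M_0(\C)$ is
\[
\WZ(\nu)=\{z:\ \LC(\nu)(z)\le10\,\Theta^*_\nu(z)\}.
\]
\end{definition}

By the remarks after \eqref{LOne},
\begin{equation}\label{AreaZero}
\CT(\nu)=0\quad\area\text{-a.a. on }\WZ(\nu).
\end{equation}
The following observation is all that we need to know about $\mathcal F$.

\begin{proposition}\label{FinZ}
If $g\in\spn\Lambda$, then $\mathcal F\subset\WZ(g\mu)$, $\gamma$-a.a.
\end{proposition}

\begin{proof}
We have $\CT(g\mu)=0$ on $\mathcal F_0$ and $|\CT(g\mu)|=\pi|g|h$ on $\mathcal F_\pm$. Since $|g|\mu\ge|g|h\,\mathcal H^1|_{\Gamma_n}$, Lebesgue's differentiation theorem in the arc length parameter gives $\Theta^*_{g\mu}\ge2|g|h$ on $\Gamma_n$, apart from a set of length zero.
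\end{proof}

Near a typical point outside $\WZ(\nu)$, the Cauchy transform is seldom small. For points of density zero this goes back to \cite{ars} and \cite[Lemma 3.2]{acy19}. We treat all densities together, which is what makes the Plemelj formula unnecessary.

\begin{lemma}\label{ThinLemma}
Let $\nu\in M_0(\C)$. For every $z_0\notin\WZ(\nu)$ outside a Borel set of capacity zero, there is $a>0$ with
\begin{equation}\label{Thin}
\lim_{\delta\to0}\frac{\gamma(\D(z_0,\delta)\cap\{\LC(\nu)<a\})}{\delta}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The complement of $\WZ(\nu)$ is covered by the sets
\[
B=\{z:\ |\nu|(\D(z,r))\le ar\text{ and }|\CT_r(\nu)(z)|\ge10a\text{ for }0<r<r_0\},
\]
with $a,r_0$ positive rationals, so it suffices to consider one of them. The set $B$ is closed. Indeed, at a limit point $z$ the first condition persists by lower semicontinuity. The second persists whenever $|\nu|(\partial\D(z,r))=0$, and hence for all $r<r_0$ by right continuity.

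Let $\nu'=\nu|_{\C\setminus B}$. Restricting $\nu'$ to a small neighborhood of $B$ makes its norm as small as we please and does not change $\Theta^*_{\nu'}$ on $B$. By \eqref{Weak}, therefore, $\Theta^*_{\nu'}(z_0)=0$ for $\gamma$-a.a.\ $z_0\in B$. Fix such a point, and take $\delta<r_0/2$ with $2\delta\|\nu\|\le ar_0^2$.

Suppose that $w\in\D(z_0,\delta)$ and $\LC(\nu)(w)<a$. Then $w\notin B$. Let $z$ be a point of $B$ nearest to $w$ and let $d=|z-w|$, so that $0<d<\delta$. The growth condition at $z$ gives
\begin{align*}
|\CT_{d/2}(\nu)(w)-\CT_{2d}(\nu)(z)|
&\le\frac2d\,|\nu|\big(\overline{\D(z,2d)}\big)+2d\int_{|\zeta-z|>2d}\frac{d|\nu|(\zeta)}{|\zeta-z|^2}\\
&\le4a+2d\Big(\frac ad+\frac{\|\nu\|}{r_0^2}\Big)\le7a .
\end{align*}
Hence $|\CT_{d/2}(\nu)(w)|\ge3a$, whereas $|\CT_\epsilon(\nu)(w)|<a$ for some $\epsilon<d/2$. The difference of these two truncations involves only the closed disk of radius $d/2$ about $w$, and there $\nu$ agrees with $\sigma=\nu'|_{\D(z_0,2\delta)}$. So $\CT_*(\sigma)(w)\ge a$. By \eqref{Weak}, the set of all such $w$ has capacity at most $C|\nu'|(\D(z_0,2\delta))/a=o(\delta)$.
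\end{proof}

\section{\textbf{Products of Cauchy transforms and bounded analytic functions}}

Throughout this section $\nu\in M_0(\C)$, the set $E$ is compact with $E\subset\WZ(\nu)$, $\gamma$-a.a., and $f$ is a Borel function on $\C$ with $|f|\le1$ that is analytic off $E$. Our main lemma says that $\dbar(f\CT(\nu))$ is a measure dominated by $C|\nu|$.

\begin{lemma}\label{ProductLemma}
For every $\varphi\in C_c^\infty(\C)$,
\[
\Big|\int f\,\CT(\nu)\,\dbar\varphi\,d\area\Big|\le C\int|\varphi|\,d|\nu| .
\]
\end{lemma}

We first prove a version for a single bump function. Two ideas come from Vitushkin's method (\cite{vit}, \cite[Chapter VIII]{gamelin}): errors with cubic decay can be summed over a grid, and a second coefficient can be controlled by passing to a finer grid. Here they are applied to $\CT(\nu)$, so no approximating functions have to be built.

\begin{lemma}\label{BumpLemma}
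For every $\psi\in C_c^\infty(\D(c,\delta))$,
\[
\Big|\int f\,\CT(\nu)\,\dbar\psi\,d\area\Big|\le C\delta\|\nabla\psi\|_\infty\int\Big(1+\frac{|w-c|}{\delta}\Big)^{-3}d|\nu|(w).
\]
\end{lemma}

\begin{proof}
The hypotheses and the conclusion are invariant under translations and dilations, since $\LC(\nu)$ and $\Theta^*_\nu$ scale in the same way. So assume that $\D(c,\delta)$ is the unit disk $\D$, that $\|\nabla\psi\|_\infty=1$, and that $\nu\ne0$. Put
\[
\sigma=\nu|_{\D(0,2)},\qquad M=\|\sigma\|+2\int_{|w|\ge2}\frac{d|\nu|(w)}{|w|^3}.
\]
It is enough to bound the left side by $CM$. The identity $\frac1{w-z}=\frac1w+\frac z{w^2}+\frac{z^2}{w^2(w-z)}$ shows that on $\D$
\[
\CT(\nu-\sigma)=\ell+e,\qquad\text{where }\ell(z)=b_0+bz\text{ and }|e|\le M .
\]
By \eqref{LOne}, the terms $\CT(\sigma)$ and $e$ contribute at most $CM$. It remains to estimate $\int f\ell\,\dbar\psi\,d\area$.

Let $r$ be the largest number in $(0,1]$ with $|b|r^2\le M$. Take the partition of unity at scale $r$, keeping only those $k$ for which $D_k$ meets $\D$, and put
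\[
L_k=|\ell(c_k)|+|b|r,\qquad E_k=E\cap\D\cap D_k .
\]
Then $\|\nabla(\ell\psi\theta_k)\|_\infty\le CL_k/r$, and $\ell\,\dbar\psi=\sum_k\dbar(\ell\psi\theta_k)$ because $\ell$ is analytic. The proof of \eqref{Local} involves only the part of $E$ in the support of the test function, so
\begin{equation}\label{SumEq}
\Big|\int f\ell\,\dbar\psi\,d\area\Big|\le C\sum_kL_k\gamma(E_k).
\end{equation}

Consider first the indices with $L_k\le8M/r$. Each contributes at most $8M$ to the sum, since $\gamma(E_k)\le r$. Their number is at most $C$. This is clear if $r=1$. If $r<1$, then $M/r=|b|r$, so $c_k$ lies within $8r$ of the zero of $\ell$.

Now let $L_k>8M/r$ and put $\sigma_k=\sigma|_{\D(c_k,2r)}$. For $z\in\D\cap D_k$ and $\epsilon<r$,
\[
\CT_\epsilon(\nu)(z)-\CT_\epsilon(\sigma_k)(z)=\ell(z)+e(z)+\CT(\sigma-\sigma_k)(z).
\]
The right side has modulus at least
\[
(L_k-2|b|r)-M-\frac Mr\ \ge\ L_k-\frac{4M}r\ \ge\ \frac{L_k}2 .
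\]
Thus $\LC(\nu)(z)+\CT_*(\sigma_k)(z)\ge L_k/2$. If also $z\in\WZ(\nu)$, then $\LC(\nu)(z)\le10\,\Theta^*_{\sigma_k}(z)$, because $\nu=\sigma_k$ near $z$. Hence $\MX(\sigma_k)\ge L_k/2$, $\gamma$-a.a.\ on $E_k$, and \eqref{Weak} gives $L_k\gamma(E_k)\le C\|\sigma_k\|$. By bounded overlap, $\sum_k\|\sigma_k\|\le CM$. So the sum in \eqref{SumEq} is at most $CM$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ProductLemma}]
Take the partition of unity at scale $\delta\le1$ and put $d_k(w)=1+|w-c_k|/\delta$. Every point of $D_k$ is within $\delta d_k(w)$ of $w$, and $\varphi$ is H\"older continuous of order $\frac12$. So, with a constant $C_\varphi$ depending only on $\varphi$,
\[
\delta\|\nabla(\varphi\theta_k)\|_\infty\le C|\varphi(w)|+C_\varphi\big(\delta d_k(w)\big)^{1/2}\qquad\text{for all }w\in\C .
\]
Apply Lemma \ref{BumpLemma} to each $\varphi\theta_k$ and add. Since $\sum_kd_k(w)^{-5/2}\le C$, we obtain
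\[
\Big|\int f\,\CT(\nu)\,\dbar\varphi\,d\area\Big|\le C\int\big(|\varphi|+C_\varphi\delta^{1/2}\big)\,d|\nu| .
\]
Let $\delta\to0$.
\end{proof}

\section{\textbf{Analytic bounded point evaluations and the weak zero set}}

Write $U=\abpe(R)$, and let $g\in R^\perp$ and $q\in\Rat(K)$. Both $\CT(g\mu)$ and $\CT(qg\mu)$ vanish off $K$. If $z\in K$ is not an atom of $\mu$, then
\begin{equation}\label{Commute}
\lim_{\epsilon\to0}\big(\CT_\epsilon(qg\mu)(z)-q(z)\CT_\epsilon(g\mu)(z)\big)=\int\frac{q(w)-q(z)}{w-z}\,g(w)\,d\mu(w)=0,
\end{equation}
since the difference quotient belongs to $\Rat(K)$.

\begin{theorem}\label{ABPEThm}
For every $g\in R^\perp$,
\[
\partial_1K\cup(\intr(K)\setminus U)\subset\WZ(g\mu),\quad\gamma\text{-a.a.}
\]
\end{theorem}

\begin{proof}
Let $\nu=g\mu$. By Lemma \ref{ThinLemma}, it suffices to show that a point $z_0$ satisfying \eqref{Thin} belongs to neither set on the left. Put $X=\{\LC(\nu)<a\}$. Since $\C\setminus K\subset X$, we have $z_0\notin\partial_1K$.

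Suppose that $z_0\in\intr(K)$. Choose $D=\D(z_0,\delta)$ with $\overline D\subset K$ and $A_T\gamma(D\cap X)\le\delta/16$. Let $q\in\Rat(K)$ and $\lambda\in\D(z_0,\delta/2)$ with $q(\lambda)\ne0$, and let $V$ be the component of $\{z\in D:|q(z)|>|q(\lambda)|/2\}$ that contains $\lambda$. By the maximum principle, $\overline V$ meets $\partial D$. So $V$ contains an arc of diameter at least $\delta/2$, and $\gamma(V)\ge\delta/8$. On the other hand, \eqref{Commute} shows that
\[
\CT_*(q\nu)\ge|q|\,\LC(\nu)\ge a|q(\lambda)|/2
\]
at all but countably many points of $V\setminus X$. Theorem \ref{Tolsa} now gives
\[
\frac\delta8\le\gamma(V)\le\frac\delta{16}+\frac{C\|q\nu\|}{a|q(\lambda)|}.
\]
Therefore $|q(\lambda)|\le C(a\delta)^{-1}\|g\|_{L^s(\mu)}\|q\|_{L^t(\mu)}$, which means that $z_0\in U$.
\end{proof}

The remaining properties of $\rho$ that we need are standard. We include their proofs.

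\begin{lemma}\label{RhoLemma}
Let $F\in R$, $G\in R^{t,\infty}(K,\mu)$, and $g\in R^\perp$.

(1) $GF\in R$, $Gg\in R^\perp$, $\rho(GF)=\rho(G)\rho(F)$, and $|\rho(G)|\le\|G\|_{L^\infty(\mu)}$.

(2) $\CT(Fg\mu)$ equals $\rho(F)\CT(g\mu)$ $\area$-a.a.\ on $U$, and vanishes $\area$-a.a.\ on $\{\CT(g\mu)=0\}$.

(3) If $f$ is analytic on $U$ and $f\,\CT(g'\mu)=0$ $\area$-a.a.\ on $U$ for every $g'\in R^\perp$, then $f=0$.
\end{lemma}

\begin{proof}
(1): The claims about $GF$ follow for rational $F$ by approximating $G$, and then in general by approximating $F$. They imply $Gg\in R^\perp$. For the last claim, take $n$th roots in $|\rho(G)(\lambda)|^n\le C_\lambda\|G^n\|_{L^t(\mu)}$.

(2): Let $q_n\in\Rat(K)$ tend to $F$. Then $q_n\to\rho(F)$ on $U$, while $q_n\CT(g\mu)=\CT(q_ng\mu)\to\CT(Fg\mu)$ in $L^1_{\rm loc}(\area)$ by \eqref{Commute} and \eqref{LOne}.

(3): Otherwise $f(\lambda)\ne0$ at some $\lambda\in U$ that is not an atom of $\mu$. Let $k\in L^s(\mu)$ represent evaluation at $\lambda$. Then $g'=(z-\lambda)k\in R^\perp$ and $\CT(g'\mu)=1+(z-\lambda)\CT(k\mu)$, $\area$-a.a. So $\CT(k\mu)=1/(\lambda-z)$ $\area$-a.a.\ near $\lambda$. By \eqref{DBar}, $k\mu$ has an atom at $\lambda$, a contradiction.
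\end{proof}

\section{\textbf{Proofs of Theorem A and Theorem B}}

Under the hypothesis of either theorem,
\begin{equation}\label{Hyp}
\partial U_i\subset\WZ(g\mu),\ \gamma\text{-a.a.},\qquad\text{for all }i\ge1\text{ and }g\in\spn\Lambda .
\end{equation}
Indeed, $\partial U_i\cap\intr(K)$ is disjoint from $U$, so Theorem \ref{ABPEThm} applies to it. For $\partial U_i\cap\partial K$, use Proposition \ref{FinZ} in the case of Theorem A and Theorem \ref{ABPEThm} in the case of Theorem B. We shall derive the conclusions of Theorem A from \eqref{Hyp} alone.

Let $P=\spt(\mu)\cap\bigcup_j\{g_j\ne0\}$. Every $g\in R^\perp$ vanishes $\mu$-a.a.\ off $P$. If $F\in L^t(\mu)$ vanishes off $P$, then \eqref{DBar} shows that
\begin{equation}\label{Unique}
\CT(Fg\mu)=0\ \ \area\text{-a.a. for all }g\in R^\perp\quad\Longrightarrow\quad F=0 .
\end{equation}
Functions in $H^\infty(U_i)$ are extended by zero to the whole plane. The next statement is the one that \cite{cy} obtains from Paramonov's scheme.

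\begin{lemma}\label{LiftLemma}
Assume \eqref{Hyp}. For each $f\in H^\infty(U_i)$ there is a unique $\tilde f\in R^{t,\infty}(K,\mu)$ that vanishes off $P$ and satisfies
\begin{equation}\label{Lift}
\CT(\tilde fg\mu)=f\,\CT(g\mu),\quad\area\text{-a.a.},\qquad\text{for all }g\in R^\perp .
\end{equation}
Moreover, $\|\tilde f\|_{L^\infty(\mu)}\le C\|f\|_\infty$, $\tilde f=0$ off $\overline{U_i}$, and $\rho(\tilde f)=f$ on $U$.
\end{lemma}

\begin{proof}
Let $\|f\|_\infty\le1$. For $g\in\spn\Lambda$, Lemma \ref{ProductLemma} with $E=\partial U_i$ gives
\[
\Big|\int f\,\CT(g\mu)\,\dbar\varphi\,d\area\Big|\le C\int|\varphi||g|\,d\mu,\qquad\varphi\in C_c^\infty(\C).
\]
Both sides are continuous in $g$ for the $L^1(\mu)$ norm, so this holds for all $g\in R^\perp$. By the duality of $L^1(|g|\mu)$ and $L^\infty(|g|\mu)$, there is a unique $Tg\in L^1(\mu)$ with
\begin{equation}\label{TDef}
\dbar\big(f\,\CT(g\mu)\big)=-\pi(Tg)\mu,
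\end{equation}
and $|Tg|\le C|g|$, $\mu$-a.a.

The map $T$ is linear, and we claim that it is a multiplication. Given $g,g'\in R^\perp$, the inequality $|\alpha Tg+\beta Tg'|\le C|\alpha g+\beta g'|$ holds off a single $\mu$-null set for a countable dense set of pairs $(\alpha,\beta)\in\C^2$, and hence for all pairs. At a point $z$, the choice $(\alpha,\beta)=(g'(z),-g(z))$ yields $g'Tg=gTg'$. We may therefore define $\tilde f=Tg_j/g_j$ on $\{g_j\ne0\}$ and $\tilde f=0$ off $P$. Then $|\tilde f|\le C$ and $Tg=\tilde fg$ for all $g\in R^\perp$.

By \eqref{TDef}, $\tilde f=0$ off $\overline{U_i}$. Testing \eqref{TDef} on a function equal to $1$ near $K$ gives $\int\tilde fg\,d\mu=0$ for all $g\in R^\perp$, so $\tilde f\in R$. The two sides of \eqref{Lift} have the same $\dbar$-derivative and vanish at $\infty$, so they agree by Weyl's lemma and Liouville's theorem. Lemma \ref{RhoLemma} (2) and (3) then give $\rho(\tilde f)=f$. Uniqueness follows from \eqref{Unique}.
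\end{proof}

What remains is algebra. The use of idempotents, $n$th roots, and the Krein--Smulian theorem follows \cite[Section 6]{cy}.

\begin{proof}[Proof of Theorem A]
Let $f_1\in H^\infty(U_i)$ and $f_2\in H^\infty(U_j)$. Since $\tilde f_2g\in R^\perp$ for $g\in R^\perp$, we may apply \eqref{Lift} twice, and \eqref{Unique} gives $\tilde f_1\tilde f_2=\widetilde{f_1f_2}$. This product is zero if $i\ne j$. In particular $\|\tilde f\|_{L^\infty(\mu)}^n\le C\|f\|_\infty^n$ for all $n$, so
\begin{equation}\label{Contract}
\|\tilde f\|_{L^\infty(\mu)}\le\|f\|_\infty .
\end{equation}
Also $\widetilde{\chi_{U_i}}=\chi_{\Delta_i}$ for Borel sets $\Delta_i\subset P\cap\overline{U_i}$, which we may take to be disjoint. Let $\Delta_0=\spt(\mu)\setminus\bigcup_{i\ge1}\Delta_i$. By dominated convergence $\chi_{\Delta_0}\in R$, and so
\[
R=\bigoplus_{i\ge0}R_i,\qquad R_i=\chi_{\Delta_i}R=R^t(K,\mu|_{\Delta_i}).
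\]

Fix $i\ge1$, put $K_i=\overline{U_i}\subset K$, and let $\rho_i(F)=\rho(F)|_{U_i}$ for $F\in R_i$. This map is injective. To see this, suppose that $\rho_i(F)=0$, let $g\in R^\perp$, and put $g'=\chi_{\Delta_i}g\in R^\perp$. By \eqref{Lift}, $\CT(g'\mu)=0$ $\area$-a.a.\ off $U_i$. Lemma \ref{RhoLemma} (2) shows that $\CT(Fg\mu)=\CT(Fg'\mu)$ vanishes $\area$-a.a.\ both on and off $U_i$. So $F=0$ by \eqref{Unique}.

(c): Let $q=p_1/p_2$, where $p_1,p_2$ are polynomials and $p_2$ has no zeros on $K_i$, and let $f=q|_{U_i}$. The function $p_2\tilde f-p_1\chi_{\Delta_i}$ lies in $R_i$ and is annihilated by $\rho_i$. Hence $q\chi_{\Delta_i}=\tilde f\in R_i$ and $\rho_i(q\chi_{\Delta_i})=q|_{U_i}$. It follows that $R_i=R^t(K_i,\mu|_{\Delta_i})$, that $U_i$ consists of analytic bounded point evaluations for this space, and that evaluation there is given by $\rho_i$. Conversely, since $\Rat(K)\subset\Rat(K_i)$, every analytic bounded point evaluation for this space lies in $U\cap K_i=U_i$.

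(d): By Lemma \ref{RhoLemma} (1), $\rho_i$ is a contractive homomorphism of $R_i\cap L^\infty(\mu)$ into $H^\infty(U_i)$. It is injective, and $f\mapsto\tilde f=\chi_{\Delta_i}\tilde f$ is a right inverse, contractive by \eqref{Contract}. So $\rho_i$ is a surjective isometric isomorphism. The space $R_i\cap L^\infty(\mu)$ is weak-star closed, being the annihilator of a subset of $L^s(\mu)\subset L^1(\mu)$. Each evaluation $F\mapsto\rho_i(F)(\lambda)$ is represented by an element of $L^s(\mu)$, so it is weak-star continuous. On the unit ball of $H^\infty(U_i)$ the weak-star topology is that of pointwise convergence. Thus $\rho_i$ is a continuous bijection, hence a homeomorphism, between the two weak-star compact unit balls. By the Krein--Smulian theorem, $\rho_i$ and its inverse are weak-star continuous.

(b): As $U_i$ is connected, $0$ and $1$ are the only idempotents in $H^\infty(U_i)$. Apply (d).

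(a): Let $K_0\subset K$ be the spectrum of $S=S_{\mu|_{\Delta_0}}$ on $R_0$. If $\lambda\notin K_0$, then $(z-\lambda)^{-n}\chi_{\Delta_0}=(S-\lambda)^{-n}\chi_{\Delta_0}$ belongs to $R_0$, and its norm grows at most exponentially in $n$. So $\lambda\notin\spt(\mu|_{\Delta_0})$. Hence $\mu(\Delta_0\setminus K_0)=0$, and $R_0=R^t(K_0,\mu|_{\Delta_0})$ by partial fractions. Suppose that this space had an analytic bounded point evaluation $\lambda$. Since $\Rat(K)\subset\Rat(K_0)$, the point $\lambda$ would lie in some $U_i$, and $|\rho(F)(\lambda)|\le M\|\chi_{\Delta_0}F\|_{L^t(\mu)}$ would hold for $F\in\Rat(K)$, hence for all $F\in R$. The choice $F=\chi_{\Delta_i}$ gives $1\le0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since \eqref{Hyp} holds, the preceding proof applies, and it remains to identify $R_0$. Let $g\in L^s(\mu|_{\Delta_0})$ annihilate $R_0$. Extended by zero, $g$ belongs to $R^\perp$. By \eqref{Lift},
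\[
\chi_{U_i}\CT(g\mu)=\CT(\chi_{\Delta_i}g\mu)=0,\quad\area\text{-a.a.},\qquad i\ge1 .
\]
By Theorem \ref{ABPEThm} and the hypothesis on $K$, we have $K\setminus U\subset\WZ(g\mu)$, $\gamma$-a.a. So $\CT(g\mu)=0$ $\area$-a.a.\ on $K\setminus U$ as well, by \eqref{AreaZero}. The transform also vanishes off $K$. Now \eqref{DBar} gives $g=0$, and therefore $R_0=L^t(\mu|_{\Delta_0})$.
\end{proof}

\end{document}
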